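\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sb}{\overline{\mathcal{S}}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thi}{Theorem}
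\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}[pr]{Corollary}
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[pr]{Remark}

\title{Cohomology of functors of exponential growth on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djament, Pirashvili and Vespa proved that Ext groups between polynomial functors of degree at most $d$ on free groups can be computed among such functors. We extend this to contravariant functors of growth $O(n^dc^n)$, the polynomial case being $c=1$. Over the integers, the comparison holds if and only if every group of order $c$ is solvable. Over a field, we find the exact range of cohomological degrees in which it holds.
\end{abstract}

\noindent{\em Keywords}: functor categories; free groups; growth; extension groups; solvable groups.

\smallskip
\noindent{\em MSC 2020}: 18A25, 18G15, 20J06, 20D10.

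\section*{Introduction}

This paper is about extension groups between functors on the category $\gr$ of free groups of finite rank. By a theorem of Djament, Pirashvili and Vespa \cite[Th\'eor\`eme~1]{DPV}, the inclusion of the polynomial functors of degree at most $d$ into all functors preserves these groups. For an additive source the analogous statement holds in general only in a range of degrees, under hypotheses on torsion \cite{Pi2,Dj2}. Polynomial functors on $\gr$ have since become well understood. Vespa computed the basic extension groups \cite{Ves}, Powell described analytic functors in characteristic zero by means of the Lie operad \cite{Pow}, and Arone identified polynomial functors with values in a stable $\infty$-category with excisive functors on spaces \cite{Aro}.

A finitely generated functor has degree at most $d$ exactly when the size of its value on $\Z^{*n}$ is $O(n^d)$. So the theorem of \cite{DPV} says that imposing a polynomial bound on growth does not change extension groups. We determine all the bounds on growth that have this property.

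\paragraph*{Description of the results}

Let $k$ be a field or $\Z$, and let $\F=\F(k)$ be the category of \emph{contravariant} functors from $\gr$ to $k$-modules. Let $\N=\N(k)$ be the full subcategory of finitely generated functors with finitely generated values. The \emph{growth} of $X\in\N$ is the function sending $n$ to the minimal number of generators of $X(\Z^{*n})$. For instance, if $\Gamma$ is a group of order $c$, then $k[\Hom(-,\Gamma)]\otimes\Hom(-,k)^{\otimes d}$ has growth $n^dc^n$. No other order of growth occurs (Corollary~\ref{growth}).

For integers $c\geq1$ and $d\geq0$, let $\N_{c,d}$ consist of the objects of $\N$ of growth $O(n^dc^n)$. Put $\N_c=\bigcup_d\N_{c,d}$ and $\N_0=0$. If $\Sc$ is one of $\N_{c,d}$, $\N_c$, $\N$, let $\Sb$ be the category of functors whose finitely generated subfunctors lie in $\Sc$. It is a locally noetherian Grothendieck category (see Lemma~\ref{cover}), and we study the maps
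\[
\iota^i:\Ext^i_{\Sb}(X,Y)\longrightarrow\Ext^i_{\F}(X,Y)\qquad(X,Y\in\Sb).
\]

\begin{thi}\label{thZ}
Let $k=\Z$, $c\geq1$ and $d\geq0$. For $\Sc=\N_{c,d}$, the maps $\iota^i$ are all bijective if and only if every group of order $c$ is solvable. For $\Sc=\N_c$ and $\Sc=\N$, they are always bijective.
\end{thi}

The category $\Nb_{1,d}$ consists of all polynomial functors of degree at most $d$, and the statement for $\N_{1,d}$ is equivalent to the theorem of \cite{DPV} (Remark~\ref{dpv}).

Over a field $k$ we obtain the exact range. Put
\begin{gather*}
w(c)=\inf\{i\geq1: H_{i+1}(\Sigma;k)\neq0\text{ for some non-abelian simple }\Sigma\text{ with }|\Sigma|\text{ dividing }c\},\\
\nu(c)=\max(2,w(c)).
\end{gather*}

\begin{thi}\label{thk}
Let $k$ be a field, $c\geq1$ and $d\geq0$.
\begin{enumerate}
\item For $\Sc=\N_c$ and $\Sc=\N$, the maps $\iota^i$ are all bijective.
\item For $\Sc=\N_{c,d}$, the map $\iota^i$ is bijective if $i<\nu(c)$ and injective if $i=\nu(c)$.
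\item For $\Sc=\N_{c,d}$, if $w(c)$ is finite and $i\geq2$ is a multiple of $w(c)$, for instance $i=\nu(c)$, then $\iota^i$ fails to be surjective for some $X,Y\in\N_{c,d}$.
\end{enumerate}
\end{thi}

In characteristic zero, $\nu(c)=\infty$. A finite group of order divisible by $p$ has non-zero mod $p$ homology in some positive degree \cite{Sw}. So in characteristic $p$ we have $\nu(c)=\infty$ exactly when all groups of order $c$ are $p$-solvable.

Section~\ref{s1} treats polynomial functors on the free presentations of a finite group. Its starting point, Proposition~\ref{rel}, is the argument of \cite{DPV} in a relative setting; that argument descends from Pirashvili's vanishing lemma \cite{Pi1}. For other uses of categories of presentations, see \cite{IM}. Section~\ref{s2} builds the objects of $\N$ from these polynomial functors. The functor $\omega$ used there and its vanishing property are modelled on Djament's work on Grassmannian functor categories \cite{Dj1}. Related structure and finiteness results for additive sources are in \cite{DG,DT}. Section~\ref{s3} proves the theorems, and Section~\ref{s4} applies them to arbitrary growth bounds and to covariant functors.

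\paragraph*{Some notation and reminders}

For $G\in\gr$, put $P_G=k[\Hom(-,G)]$. These are projective generators of $\F$, and $P_G(\Z^{*n})=k[G]^{\otimes n}$. The letters $R$ and $S$, with or without decorations, denote normal subgroups of finite index. We put $\rr_R=\ker(k[G]\to k[G/R])$. Undecorated Ext groups are taken in $\F$ or in its derived category. Over a field, a star denotes the linear dual, and $\Ext^*(A,F^*)=\Tor_*(A,F)^*$ for $A$ contravariant and $F$ covariant.

A functor is $FP_\infty$ if it has a resolution by finitely generated projectives; Ext groups out of it then commute with filtered colimits. The property passes to direct summands, satisfies two-out-of-three in short exact sequences, and holds for any functor with a left resolution by $FP_\infty$ functors.

We use the following known facts.
\begin{itemize}
\item If $R$ is a free group, the augmentation ideal $I$ of $k[R]$ is a free $k[R]$-module, and $I^e/I^{e+1}\simeq(R_{ab}\otimes k)^{\otimes e}$ naturally \cite[\S1]{DPV}.
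\item If $\Theta$ is a finite set, the contravariant functor $E\mapsto k[\Theta^E]$ on finite sets is noetherian (Sam--Snowden \cite[\S8]{SS}).
\item An abelian group $A$ has a functorial resolution by finite sums of groups $\Z[A^r]$ (Breen--Deligne; see \cite[Theorem~4.5]{Sch}).
\item A finitely generated virtually abelian group $\Pi$ has a simplicial resolution $G_\bullet$ by free groups of finite rank, namely Kan's loop group of a reduced $K(\Pi,1)$ of finite type. Then $P_{G_\bullet}$ resolves $k[\Hom(-,\Pi)]$, which is therefore $FP_\infty$.
\end{itemize}

\section{Preliminaries on functors over the presentations of a finite group}\label{s1}

\paragraph*{The functors $Q^d_R$}

Let $X\in\F$, $x\in X(G)$ and $g\in G^s$. Write $x\cdot g\in X(G*\Z^{*s})$ for the pullback of $x$ along the homomorphism which is the identity on $G$ and sends the new generators $t_i$ to the $g_i$. Extend this linearly to $x\cdot a$ for $a\in k[G]^{\otimes s}$. The automorphisms $t_i\mapsto gt_ig'$ show that $\{a:x\cdot a=0\}$ is a two-sided ideal.

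For a list $\bR=(R_1,\dots,R_s)$ of subgroups of $G$, let $K(\bR)\subset P_G$ be the subfunctor generated by the $[\id]\cdot a$ with $a\in\rr_{R_1}\otimes\dots\otimes\rr_{R_s}$. It is enough to take $a=(r_1-1)\otimes\dots\otimes(r_s-1)$ with $r_i\in R_i$. The order of the list is irrelevant, and the definition gives
\begin{equation}\label{prod}
K(\bR)(H)\otimes K(\bR')(H')\subset K(\bR,\bR')(H*H').
\end{equation}
Put $K^e_R=K(R,\dots,R)$, with $e$ terms, and
\[
Q^d_R=P_G/K_R^{d+1},\qquad L^j_R=K^j_R/K^{j+1}_R.
\]

\begin{lm}\label{power}
The module $K^e_R(\Z^{*n})$ is the $e$-th power of the kernel of $k[G^n]\to k[(G/R)^n]$, that is, $\sum_{e_1+\dots+e_n=e}\rr_R^{e_1}\otimes\dots\otimes\rr_R^{e_n}$.
\end{lm}

\begin{proof}
Sending the generators of $\Z^{*n}$ to products of disjoint sets of $t_i$, or to elements of $G$, shows that $K^e_R(\Z^{*n})$ contains this ideal. Conversely, $K_R^e(\Z^{*n})$ is spanned by alternating sums, over $\varepsilon\in\{0,1\}^e$, of words in $G^n$ whose letters are constant or of the form $z^{\varepsilon_i}$ with $z\in R^n$. Substitute $z^{\varepsilon_i}=1+\varepsilon_i(z-1)$ and expand. Only the terms involving every $\varepsilon_i$ survive, and they have at least $e$ factors $z-1$.
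\end{proof}

In particular the values of $Q^d_R$ are free of finite rank, and $Q_R^d(k)=Q^d_R(\Z)\otimes k$, where the argument indicates the coefficients. In the rest of this section, $k$ is a field of characteristic $p\geq0$.

\paragraph*{Polynomial functors on $\Pc(\Gamma)$}

Let $\Gamma$ be a finite group. Let $\Pc=\Pc(\Gamma)$ be the full subcategory of $\gr/\Gamma$ formed by the epimorphisms $H\to\Gamma$, and write $R_H$ for the kernel. We regard $\Z^{*e}$ as an object of $\gr/\Gamma$ through the trivial map. For a functor $A$ on $\Pc$ of either variance, there is a natural splitting $A(H*\Z)=A(H)\oplus\delta A(H)$. We say that $A$ is \emph{polynomial of degree at most $d$} if $\delta^{d+1}A=0$, and \emph{of finite type} if moreover its values are finite-dimensional. For example, the covariant functor
\[
\rho(H)=(R_H)_{ab}\otimes k
\]
satisfies $\delta\rho=k[\Gamma]$, so $\rho^{\otimes e}$ has degree at most $e$.

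Put $P^H=k[\Hom_\Gamma(H,-)]$, and $K^e(H,G)=K^e_{R_G}(H)\cap P^H(G)$ for $G\in\Pc$. By definition, $K^e$ is the two-sided ideal of $k[\Pc]$ generated by the idempotents of the objects $G*\Z^{*e}$ which define $\delta^e$. So a functor has degree at most $d$ exactly when $K^{d+1}$ annihilates it. Hence the functors $q^d_G=k[\Hom_\Gamma(-,G)]/K^{d+1}$ and $P^H/K^{d+1}$, for $G,H\in\Pc$, are projective generators among the contravariant and the covariant functors of degree at most $d$ respectively.

Parallel morphisms act in the same way on a functor of degree $0$. As there are morphisms between any two objects of $\Pc$, such a functor is constant.

Each homogeneous component of the $\Gamma$-graded space $\rr_{R_G}^e/\rr_{R_G}^{e+1}$ is naturally $\rho(G)^{\otimes e}$. By Lemma~\ref{power}, $(K^e/K^{e+1})(H,-)$ is thus a finite sum of copies of $\rho^{\otimes e}$.

\begin{lm}\label{fin}
Let $A$ be polynomial of finite type and of degree at most $d$.
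\begin{enumerate}
\item If $H\in\Pc$ has rank $n$, there is $H_0\in\Pc$ of rank $m\leq|\Gamma|$ such that $\dim A(H)=\sum_{i\leq d}\binom{n-m}{i}\dim\delta^iA(H_0)$. The functor $A$ is finitely generated.
\item If $A$ is covariant, it has a left resolution by finite iterated extensions of functors $\rho^{\otimes e}$, and it is $FP_\infty$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose at most $|\Gamma|$ basis elements of $H$ whose images generate $\Gamma$. Multiplying the others by words in these, we get $H\simeq H_0*\Z^{*(n-m)}$, whence the formula. Applied to a quotient of $A$, the formula shows that $A$ is generated in ranks at most $|\Gamma|+d$.

In the covariant case it follows that $A$ has a resolution by finite sums of functors $P^H/K^{d+1}$, which gives the first claim of (2). Since $P^H\otimes P^{H'}=P^{H*H'}$, it remains to see that $\rho$ is $FP_\infty$. The bar complex of the free group $R_H$ resolves $\rho$ by the functors $P^{\Z^{*i}}$, $i\geq1$. For $H_0\in\Pc$, the \v Cech complex of the surjection $P^{H_0}\to k$ resolves each $P^{\Z^{*i}}$ by the representable functors $P^{\Z^{*i}}\otimes(P^{H_0})^{\otimes j}$, $j\geq1$.
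\end{proof}

For $d\geq-1$, let $\T_d$ be the class of covariant functors $F$ such that $\Tor^\Pc_*(A,F)=0$ for all $A$ of degree at most $d$. Thus $\T_{-1}$ contains all functors. A functor with a left resolution by members of $\T_d$ belongs to $\T_d$.

Let $G_\bullet$ be a simplicial resolution of $\Gamma$ by free groups of finite rank. The simplicial sets $\Hom_\Gamma(H,G_\bullet)$ are contractible, so
\begin{equation}\label{const}
\Tor_*^\Pc(k,F)=\pi_*F(G_\bullet),
\end{equation}
and $F\in\T_0$ if and only if this vanishes. Moreover
\begin{equation}\label{tens}
\T_i\otimes\T_j\subset\T_{i+j+1}.
\end{equation}
Indeed, the identity $P^H\otimes P^{H'}=P^{H*H'}$ gives
\begin{equation}\label{diag}
\Tor_*^\Pc(A,F\otimes F')=\Tor_*^{\Pc\times\Pc}(A(-*-),F\boxtimes F').
\end{equation}
Suppose that $A$ has degree at most $i+j+1$ and $F\in\T_i$. Then $H\mapsto\Tor_*(A(-*H),F)$ is annihilated by $\delta^{j+1}$, because $\delta^{j+1}A$ has degree at most $i$. So \eqref{diag} vanishes for $F'\in\T_j$.

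\begin{pr}\label{rel}
If $F$ is covariant of degree at most $d$, then $\Tor_*^\Pc(q^d_G,F)$ is $F(G)$, concentrated in degree $0$.
\end{pr}

\begin{proof}
The functor $\rr:H\mapsto\rr_{R_H}$ lies in $\T_0$ by \eqref{const}. As $\rr_{R_H}$ is a free $k[H]$-module, the bar complex $\rr\otimes k[H]^{\otimes\bullet}\otimes\rr^e$ resolves $\rr^{e+1}$. By \eqref{tens} and induction, $\rr^{e+1}\in\T_e$.

Let $U^e_n=\sum_{e_1+\dots+e_n=e}\rr^{e_1}\otimes\dots\otimes\rr^{e_n}$. The exact sequences
\[
0\to\bigoplus_{\substack{i+j=e+1\\ i,j\geq1}}U^i_{n-1}\otimes\rr^j\to\bigoplus_{i+j=e}U^i_{n-1}\otimes\rr^j\to U^e_n\to0
\]
show by induction on $n$ that $U^e_n\in\T_{e-1}$. If $H$ has rank $n$, then $K^{d+1}(H,-)$ is a direct summand of $U^{d+1}_n$, so it lies in $\T_d$. Hence $\Tor_{>0}(q^d_G,P^H/K^{d+1})=0$. Now resolve $F$ by sums of functors $P^H/K^{d+1}$; on these, $q^d_G\otimes_\Pc-$ is evaluation at $G$.
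\end{proof}

\paragraph*{Changing the finite group}

Call $X=K/K'$ \emph{$R$-admissible} if $K'\subset K\subset P_G$ are sums of functors $K(\bR)$, all members of the lists being contained in $R$. The empty list gives $P_G$. Then $X(H)$ is graded by $\Hom(H,G/R)$. The homogeneous components form a functor $X|_R$ on $\gr/(G/R)$, and hence on $\Pc(G/R)$; for example $Q^d_R|_R=q^d_G$. Such an $X$ is also $S$-admissible for $S\supset R$. We abbreviate
\[
\Ext_S^*(X,B)=\Ext^*_{\Pc(G/S)}(X|_S,B),\qquad\Tor^S_*(X,F)=\Tor_*^{\Pc(G/S)}(X|_S,F).
\]
Pullbacks along $\Pc(G/R)\to\Pc(G/S)\to\gr$ are left implicit. The first of these functors commutes with $\delta$.

\begin{lm}\label{change}
Let $X$ be $R$-admissible and $S\supset R$. For $Y\in\F$ and $B$ on $\Pc(G/S)$, restriction gives isomorphisms $\Ext^*(X,Y)\simeq\Ext^*_R(X,Y)$ and $\Ext^*_S(X,B)\simeq\Ext^*_R(X,B)$. The same holds for $\Tor$.
\end{lm}

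\begin{proof}
Put $\Gamma=G/R$. Let $\mathcal U$ be the category of objects $H*G$, for $H\in\gr/\Gamma$, with the morphisms over $\Gamma$ which are the identity on $G$. Thus $\Hom_{\mathcal U}(H*G,H'*G)=\Hom_\Gamma(H,H'*G)$. The functor $P_G|_R$ is the restriction along $H\mapsto H*G$ of the functor on $\mathcal U$ represented by $G$. By its definition, $K(\bR)|_R$ is the restriction of a subfunctor. Hence $X|_R$ extends to $\mathcal U$.

Restricting a projective resolution on $\mathcal U$, we resolve $X|_R$ on $\gr/\Gamma$ by sums of functors $k[\Hom_\Gamma(-,H'*G)]$, and $H'*G$ lies in $\Pc(\Gamma)$. Summing homogeneous components turns this into projective resolutions of $X$ on $\gr$ and of $X|_S$ on $\Pc(G/S)$, with the same representing groups. The Yoneda lemma concludes.
\end{proof}

Together with Proposition~\ref{rel}, this gives, for $R\subset S$ and $B$ of finite type and of degree at most $d$,
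\begin{equation}\label{eval}
\Ext^*_S(Q^d_R,B)\xrightarrow{\ \simeq\ }\Ext_S^*(P_G,B)=B(G).
\end{equation}
The next lemma deals with coefficients of larger degree.

\begin{lm}\label{kun}
Let $R\subset S$, suppose that $N=S/R$ satisfies $H_1(N;k)=0$, and take $\rho$ on $\Pc(G/S)$. Put $V=\Tor^S_*(L^0_R,\rho)$ and $W=\Tor^S_*(L^1_R,\rho)$. Then, naturally in $R$:
\begin{enumerate}
\item $V_i=H_{i+1}(N;k)$, $W_i=V_{i+1}$ for $i\geq1$, and $0\to V_1\to W_0\to\rho(G)\to0$ is exact;
\item $\Tor_*^S(L^j_R,\rho^{\otimes e})$ is the sum of $\binom ej$ copies of $W^{\otimes j}\otimes V^{\otimes(e-j)}$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $G_\bullet$ resolve $G/R$. The preimage $S_\bullet$ of $N$ in $G_\bullet$ is a resolution of $N$ by free groups. By Lemma~\ref{change} and \eqref{const}, $V_i=\pi_i((S_\bullet)_{ab}\otimes k)=H_{i+1}(N;k)$. By \eqref{eval}, $\Tor^S_*(Q^j_R,\rho)=\rho(G)$ for $j\geq1$. The long exact sequences give the rest of (1), and show that $\Tor^S_*(L^j_R,\rho)=0$ for $j\geq2$.

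By Lemma~\ref{power}, $L^j_R(H*H')=\bigoplus_{a+b=j}L^a_R(H)\otimes L^b_R(H')$. So (2) follows from \eqref{diag} and the K\"unneth formula.
\end{proof}

Let $R$ have index $c$. Let $\M$ be a set of subgroups $R'\supset R$ such that $R'/R$ is a minimal normal subgroup of $G/R$. For $I\subset\M$, let $R_I$ be the product of $R$ and the members of $I$. Let $R_I^\flat$ be the same product, omitting when $p>0$ the $R'$ for which $R'/R$ is a $p$-group. For $M\geq d$, put
\[
Q_{R,I,M}=P_G\big/\big(K^{d+1}_{R_I^\flat}+K^{M+1}_{R_I}\big).
\]
These functors form a cube, whose maps are the projections. Let $T_M(R,\M)$ be its total complex, with $\bigoplus_{|I|=t}Q_{R,I,M}$ in cohomological degree $t$. Its term of degree $0$ is $Q^d_R$. As $M$ varies, these complexes form a tower.

\begin{pr}\label{cube}
Suppose that $\M$ is non-empty and that its members are contained in $S$. Let $B$ be polynomial of finite type on $\Pc(G/S)$. Then $\colim_M\Ext^i_S(T_M(R,\M),B)$ vanishes for $i<w(c)$. It vanishes for all $i$ if one of the groups $R'/R$, $R'\in\M$, is abelian.
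\end{pr}

\begin{proof}
\emph{First case: $p>0$ and some $R'/R$ is a $p$-group.} The group $R_I/R_I^\flat$ is a $p$-group, so the image of the ideal $K^1_{R_I}(\Z^{*n})$ in the algebra $Q^d_{R_I^\flat}(\Z^{*n})$ is nilpotent. Hence the kernel of $Q^d_{R^\flat_I}\to Q_{R,I,M}$ vanishes on any given object when $M$ is large. As $B^*$ is $FP_\infty$,
\[
\colim_M\Ext^*_S(Q_{R,I,M},B)=\Ext^*_S(Q^d_{R^\flat_I},B).
\]
Adding $R'$ to $I$ does not change $R_I^\flat$. So the edges of the cube in the direction $R'$ induce isomorphisms, and everything vanishes.

In the remaining cases, $Q_{R,I,M}=Q^d_{R_I}$.

\emph{Second case: some $R'/R$ has order invertible in $k$.} It suffices to show that $Q^d_{R_1}\to Q^d_{R_2}$ induces an isomorphism on $\Tor_*^S(-,B^*)$ whenever $R_1\subset R_2\subset S$ and $|R_2/R_1|$ is invertible. By Lemmas~\ref{change} and~\ref{fin}, we may assume that $S=R_2$ and $B^*=\rho^{\otimes e}$. Then $V=0$ and $W=\rho(G)$ for both $R_1$ and $R_2$. So Lemma~\ref{kun} gives an isomorphism on each layer $L^j$.

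An abelian minimal normal subgroup falls under one of these two cases.

\emph{Third case: all the $R'/R$ are non-abelian.} Call them $N_1,\dots,N_s$. They generate their direct product, and each is a power of a simple group of order dividing $c$. So their reduced homology vanishes in degrees at most $w=w(c)$. We may assume that $S/R=N_1\times\dots\times N_s$. By Lemma~\ref{fin}, it is enough to show that $\Tor^S_i(T_M(R,\M),\rho^{\otimes e})=0$ for $i<w$. If $e\leq d$, this follows from \eqref{eval}. If $e>d$, we filter and prove the same vanishing for each cube $I\mapsto L^j_{R_I}$ with $j\leq d$.

For $J\subset\{1,\dots,s\}$, let $k_J$ be the cube with value $k$ when $I\cap J=\emptyset$ and $0$ otherwise. It is injective among cubes of vector spaces, and $k_J\otimes k_{J'}=k_{J\cup J'}$. Its total complex has no cohomology in degrees $t>0$. Apply Lemma~\ref{kun} to each $R_I\subset S$. By the K\"unneth formula, the cube $V=\widetilde H_{*+1}(\prod_{l\notin I}N_l;k)$ is a sum of cubes $k_J$. So is the cube $W$, since the extension defining $W_0$ splits by injectivity. So, finally, is $I\mapsto\Tor^S_*(L^j_{R_I},\rho^{\otimes e})$.

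The hyper-Tor spectral sequence is therefore concentrated in the column $t=0$ from the second page on. Its abutment embeds in $\Tor_*^S(L^j_R,\rho^{\otimes e})$, which vanishes in degrees less than $(e-j)w$.
\end{proof}

The following classes will show that the bound $w(c)$ is sharp.

\begin{pr}\label{class}
Let $N$ be a normal subgroup of $\Gamma$ whose first non-zero reduced homology group is $H_{w+1}(N;k)$, with $w\geq1$. Let $i$ be a positive multiple of $w$. There are a presentation $G/R=\Gamma$, with $S/R=N$, a polynomial functor $D$ of finite type on $\Pc(G/S)$, and a class in $\Ext^i_S(Q^d_R,D)$ which stays non-zero under every monomorphism from $D$ to a polynomial functor of finite type.
\end{pr}

\begin{proof}
Write $i=(e-d)w$ and take $D=(\rho^{\otimes e})^*$. By Lemma~\ref{kun},
\begin{equation}\label{conn}
\Tor^S_q(Q^d_R,\rho^{\otimes n})=0\quad\text{for }q<(n-d)w.
\end{equation}
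Consider the exact sequence
\[
\Tor^S_{i+1}(Q^{d-1}_R,\rho^{\otimes e})\to\Tor^S_i(L^d_R,\rho^{\otimes e})\to\Tor^S_i(Q^d_R,\rho^{\otimes e}).
\]
Among the finite-dimensional spaces $V_q$ and $W_q$, only $W_0$ depends on $G$, and its dimension $z$ tends to infinity with the rank of $G$. The middle term has dimension at least $z^d$. The left term has dimension $O(z^{d-1})$, and is zero if $d=0$. So we can choose $G$ with $\Tor^S_i(Q^d_R,\rho^{\otimes e})\neq0$.

It remains to show that every epimorphism $F\to\rho^{\otimes e}$ with $F$ polynomial is surjective on $\Tor_i^S(Q^d_R,-)$. Let $I(H)$ be the augmentation ideal of $k[R_H]$, for $H\in\Pc(G/S)$. The functor $\Pi=P^G\otimes I^{\otimes e}$ is a direct summand of $P^{G*\Z^{*e}}$, hence projective. The ideals $K^n$ filter it by subfunctors $\Pi^n$. We have $\Pi^e=\Pi$ and $\Pi^e/\Pi^{e+1}=\rho^{\otimes e}$, and $\Pi^n/\Pi^{n+1}$ is a sum of copies of $\rho^{\otimes n}$. The projection $\Pi\to\rho^{\otimes e}$ lifts to $F$, and the lift factors through some $\Pi/\Pi^n$ with $n>e$. By \eqref{conn}, $\Tor^S_{i-1}(Q^d_R,\Pi^{e+1}/\Pi^n)=0$. So $\Pi/\Pi^n\to\rho^{\otimes e}$ is already surjective on $\Tor^S_i(Q^d_R,-)$.
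\end{proof}

\section{Functors of exponential growth}\label{s2}

\paragraph*{Finiteness properties}

We say that a list $(U_1,\dots,U_s)$ of submodules of $k[G]$ \emph{kills} $x\in X(G)$ if $x\cdot(U_1\otimes\dots\otimes U_s)=0$. This property is preserved by permuting or lengthening the list. A subgroup $R$ in a list stands for $\rr_R$. Thus $\bR$ kills $x$ if and only if $x:P_G\to X$ vanishes on $K(\bR)$.

\begin{lm}\label{cover}
Let $k$ be a field or $\Z$. The objects of $\N$ are noetherian, and $\N$, $\N_c$, $\N_{c,d}$ are Serre subcategories of $\F$. If $k$ is a field, every element of an object of $\N$ is killed by a list $(R,\dots,R)$, which has a single term in positive characteristic.
\end{lm}

\begin{proof}
Let $X\in\N$ and $x\in X(G)$. Put $J=\{a\in k[G]:x\cdot a=0\}$. The algebra $A=k[G]/J$ embeds in $X(G*\Z)$, so it is spanned by a finite set $\Theta\subset G$. The list $(J)$ kills $x$, so $P_G(\Z^{*n})\to X(\Z^{*n})$ factors through $A^{\otimes n}$. Restricted to finite sets, the subfunctor generated by $x$ is thus a quotient of $E\mapsto k[\Theta^E]$, which is noetherian. This proves the first two assertions, since the number of generators is subadditive and does not increase on subquotients.

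Let $k$ be a field and $h=\dim A$. The endomorphism $t\mapsto t^e$ of $G*\Z$ shows that $J$ is stable under the linear map $g\mapsto g^e$. So the minimal polynomial $\mu(T)$ of $g\in G$ in $A$ divides $\mu(T^e)$ for all $e\geq1$. Its roots are therefore roots of unity of order at most $h$.

On a composition factor of the $G$-module $A\otimes\bar k$, the elements of $G$ thus have finitely many traces. They span the full matrix algebra, on which the trace form is non-degenerate, so $G$ acts through a finite group (this is Burnside's argument). Hence some $R$ acts on $A\otimes\bar k$ by unitriangular matrices. In positive characteristic, a finitely generated unitriangular group is finite. We may then shrink $R$ so that $\rr_R\subset J$.

In characteristic zero, fix $r\in R$, so that $(r-1)^h\in J$. The function
\[
\Phi(e_1,\dots,e_h)=x\cdot(r^{e_1}\otimes\dots\otimes r^{e_h})
\]
is polynomial of degree less than $h$ in each variable. Moreover $\Phi(se_1,\dots,se_h)$ is the pullback of $x\cdot r^s$ along $t_i\mapsto t^{e_i}$, so it has degree less than $h$ in $s$. Thus $\Phi$ has total degree less than $h$, and $x\cdot(r-1)^{\otimes h}=0$. If $r_1,\dots,r_l$ generate $R$, then $\rr_R=\sum_jk[G](r_j-1)$. By the pigeonhole principle, the list $(R,\dots,R)$ of length $lh$ kills $x$.
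\end{proof}

\begin{lm}\label{fp}
Let $k$ be a field or $\Z$. Every object of $\N$ is $FP_\infty$.
\end{lm}

\begin{proof}
The functor $Q^0_R=k[\Hom(-,G/R)]$ is $FP_\infty$. By Lemma~\ref{cover}, an object of $\N(\Fp)$ has a resolution by finite sums of functors $Q^0_R(\Z)/p$, so it is $FP_\infty$ in $\F(\Z)$. By noetherianity, the same then holds for every torsion object of $\N(\Z)$. Consequently, whether $X\in\N(\Z)$ is $FP_\infty$ depends only on $X\otimes\Q$, and this property of $X\otimes\Q$ passes to extensions and direct summands.

We check it for $L^j_R$, with $G/R=\Gamma$. A cocommutative Hopf algebra $\mathsf H$ defines a contravariant functor $\Z^{*n}\mapsto\mathsf H^{\otimes n}$, compatibly with Hopf filtrations. In this way $\bigoplus_jL^j_R\otimes\Q$ comes from
\[
\bigoplus_j(\rr_R^j/\rr_R^{j+1})\otimes\Q=U(\mathfrak l)\rtimes\Gamma,
\]
where $\mathfrak l$ is the free Lie algebra on $R_{ab}\otimes\Q$. The Poincar\'e--Birkhoff--Witt filtration is finite in each weight $j$. Its graded Hopf algebra is $\Sym(\mathfrak l)\rtimes\Gamma$, which defines the functor $H\mapsto\bigoplus_{f:H\to\Gamma}\Sym(\Der_f(H,\mathfrak l))$.

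Each weight of this functor is a direct summand of the rationalization of a finite sum of functors $H\mapsto\bigoplus_f\Der_f(H,A)^{\otimes e}$, with $A$ a $\Z[\Gamma]$-lattice. The $e$-th tensor power of the Breen--Deligne resolution resolves the latter by finite sums of functors
\[
H\mapsto\bigoplus_f\Z[\Der_f(H,A)^r]=\Z[\Hom(H,A^r\rtimes\Gamma)],
\]
which are $FP_\infty$. Hence $Q^d_R$ is $FP_\infty$ over $\Z$, and over any field by base change.

By Lemma~\ref{cover}, the objects of $\N$ over a field and the torsion-free objects of $\N(\Z)$ have resolutions by finite sums of functors $Q^d_R$. The lemma follows.
\end{proof}

\paragraph*{The functor $\omega$}

Let $k$ be a field. Let $\mathcal E_c$ be the category of pairs $(H,S)$ with $S$ of index $c$ in $H\in\gr$. A morphism $(H',S')\to(H,S)$ is a homomorphism $u$ with $u^{-1}S=S'$. A contravariant functor $B$ on $\mathcal E_c$ pulls back to $\Pc(\Gamma)$ for each group $\Gamma$ of order $c$. Let $\B_c$ be the category of those $B$ whose pullbacks are polynomial of finite type; the degree of $B$ is the largest of their degrees.

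The pullback has a left adjoint, given by $(\Ind D)(H,S)=\bigoplus D(H,f)$, the sum being over the epimorphisms $f:H\to\Gamma$ with kernel $S$. The pullback of $\Ind D$ is the sum of the twists of $D$ by $\mathrm{Aut}(\Gamma)$. By Lemma~\ref{fin}, an object of $\B_c$ of degree at most $d$ has a resolution by finite sums of functors $\Ind q^d_G$.

Define an exact faithful functor $\omega:\B_c\to\F$ by
\[
(\omega B)(H)=\bigoplus_{[H:S]=c}B(H,S).
\]
A homomorphism $u:H'\to H$ acts on the summand $S$ through $B$ if $u^{-1}S$ has index $c$, and by zero otherwise. If $R$ has index $c$ in $G$, then $\omega\Ind q^d_G$ is the quotient of $Q^d_R$ by the components indexed by the non-surjective maps $H\to G/R$.

\begin{pr}\label{dec}
Let $X$ be $R$-admissible, with $X|_R$ polynomial, and let $B\in\B_j$. The inclusions $B\subset\omega B$ of functors on the categories $\Pc(G/S)$ induce an isomorphism
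\[
\bigoplus_{S\supset R,\ [G:S]=j}\Ext^*_S(X,B)\xrightarrow{\ \simeq\ }\Ext^*(X,\omega B).
\]
\end{pr}

\begin{proof}
By Lemma~\ref{change} we may work on $\Pc=\Pc(G/R)$. There the summands $B(H,S)$ with $S\supset R_H$ form a subfunctor of $\omega B$, which gives the left-hand side. The quotient is $Y(H)=\bigoplus_{S\in\Omega(H)}B(H,S)$, where $\Omega(H)$ is the set of subgroups of index $j$ not containing $R_H$. We must show that $Y^*$ lies in every $\T_d$.

Let $\Lambda(H)$ be the algebra of functions on $\Omega(H)$. It is covariant in $H$: we set $(u_*\varphi)(S)=\varphi(u^{-1}S)$ when this is defined, and $0$ otherwise. The product of $\Lambda$ and its action on $Y^*$ are natural. Each $\Lambda(H)$ has a unit, although the units are not natural. So the bar complex
\begin{equation}\label{bar}
\cdots\to\Lambda^{\otimes2}\otimes F\to\Lambda\otimes F\to F\to0
\end{equation}
is exact for $F=\Lambda$ and for $F=Y^*$.

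Given $S\in\Omega(H)$, choose $r\in R_H\setminus S$. Let $u,v:H*\Z\to H$ be the retractions sending $t$ to $r$ and to $1$. The indicator function of $u^{-1}S$ is sent by $u$ to that of $S$, and by $v$ to $0$. Hence $\pi_0\Lambda(G_\bullet)=\colim_\Pc\Lambda=0$. If $\pi_i\Lambda(G_\bullet)$ vanishes for $i<n$, then \eqref{bar} with $F=\Lambda$ shows that it vanishes for $i<2n$. Thus $\Lambda\in\T_0$. Now \eqref{bar} and \eqref{tens} show that $Y^*\in\T_{d-1}$ implies $Y^*\in\T_d$.
\end{proof}

\paragraph*{Levels}

An element has \emph{level at most $c$} if it is killed by a list of subgroups of index at most $c$. Only $0$ has level $0$. We use two rules.
\begin{itemize}
\item[(a)] If $(R_i)$ kills $x$, then $(u^{-1}R_i)$ kills $u^*x$. Indeed, $u^*x\cdot a$ is a pullback of $x\cdot u(a)$.
\item[(b)] If $(U_i)_i$ and $(V_j)_j$ kill $x$, so does $(U_i+V_j)_{i,j}$. Indeed, in each term of the expansion either every $U_i$ occurs or every $V_j$ occurs.
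\end{itemize}
By (a), the elements of level at most $c$ form a subfunctor.

Let $\Lc_c$ consist of the objects of $\N$ whose elements all have level at most $c$. It is a Serre subcategory. To see that it is closed under extensions, suppose that $\bR$ kills $x\in X(G)$ modulo a subfunctor lying in $\Lc_c$. The finite-dimensional space $x\cdot\bigotimes_i\rr_{R_i}$ is then killed by a list $(S_j)$ of subgroups of $G*\Z^{*s}$ of index at most $c$, and $(\bR,(S_j\cap G)_j)$ kills $x$.

By Lemma~\ref{cover}, $\N=\bigcup_c\Lc_c$. If $R$ has index $c$, then $Q^d_R\in\Lc_c$, and the kernel of $Q^d_R\to\omega\Ind q^d_G$ lies in $\Lc_{c-1}$ by (a). In particular $\omega$ sends $\B_c$ to $\Lc_c$.

\begin{pr}\label{str}
Let $c\geq1$.
\begin{enumerate}
\item $\Ext^*(X,\omega B)=0$ for $X\in\Lc_{c-1}$ and $B\in\B_c$.
\item The functor $\omega$ is fully faithful on $\B_c$. Every $X\in\Lc_c$ has a morphism $X\to\omega B$, with $B\in\B_c$, whose kernel and cokernel lie in $\Lc_{c-1}$.
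\end{enumerate}
\end{pr}

\begin{proof}
Assume (2) for all smaller values of $c$. We prove (1) for $X\in\Lc_j$ by induction on $j<c$. It holds for $Q^d_R$ with $R$ of index $j$, by Proposition~\ref{dec}. By the case $j-1$ it holds for $\omega\Ind q^d_G$. By resolutions it holds for all $\omega A$ with $A\in\B_j$, and by (2) for all of $\Lc_j$.

Let $R$ have index $c$, and let $B\in\B_c$ have degree at most $d$. By (1), Proposition~\ref{dec} and \eqref{eval},
\[
\Hom(\omega\Ind q^d_G,\omega B)=\Hom(Q^d_R,\omega B)=B(G,R)=\Hom(\Ind q^d_G,B).
\]
So $\omega$ is fully faithful. By (1), morphisms into $\omega B$ are the same in $\Lc_c$ and in $\Lc_c/\Lc_{c-1}$. It remains to show that the exact fully faithful functor $\B_c\to\Lc_c/\Lc_{c-1}$ is essentially surjective. For this it is enough that each object be a quotient of an object in the image.

We may assume that $X$ is generated by one element, so that there is an epimorphism $\varphi:P_G\to X$. Let $\mathcal R$ be the set of subgroups of index $c$ of $G$; if it is empty, $X\in\Lc_{c-1}$. The generator is killed by a list $\bR$ of subgroups of index at most $c$. We may assume that each member of $\mathcal R$ occurs in it exactly $d+1$ times. Consider
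\[
\psi:P_G\to\bigoplus_{R\in\mathcal R}Q^d_R.
\]
It suffices to show that $\operatorname{coker}\psi$ and $\varphi(\ker\psi)$ lie in $\Lc_{c-1}$.

In the cokernel, the generators $e_R$ have sum zero. So $e_R$ is killed both by a list of copies of $R$ and by a list of other members $R'$ of $\mathcal R$. By (b), it is killed by a list of products $RR'$, which have index less than $c$.

Let $y=\sum\lambda_u[u]\in(\ker\psi)(H)$. It is the restriction to $H$ of $y'=\sum\lambda_u[(u,\id)]\in P_G(H*G)$, so it is enough to bound the level of $z=\varphi(y')$. By (a), $z$ is killed by a list of subgroups $S=(u,\id)^{-1}R_i$, and $G$ surjects onto each $(H*G)/S$. Next fix $R\in\mathcal R$. We have $y\in K^{d+1}_R(H)$, and $y'\cdot a=y\otimes([\id]\cdot a)$ for $a\in k[G]^{\otimes s}$. By \eqref{prod}, $z$ is killed by the list of subspaces $\rr_{R_i}\subset k[G]\subset k[H*G]$ with $R_i\neq R$.

Apply (b) to all these lists. Then $z$ is killed by a list of subspaces $\rr_S+\rr_{R'}$, where $R'=\prod_{R\in\mathcal R}R_{i(R)}\subset G$ and $R_{i(R)}\neq R$. If $R'$ had index $c$, it would equal all its factors, including $R_{i(R')}$, which is impossible. Since $G$ surjects onto $(H*G)/S$, we have $\rr_S+\rr_{R'}=\rr_{SR'}$, and $SR'$ is normal of index at most $[G:R']<c$.
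\end{proof}

\begin{cor}\label{growth}
Over a field or $\Z$, the growth of a non-zero object of $\N$ is of exact order $n^dc^n$ for some integers $c\geq1$, $d\geq0$. Over a field, $\Lc_c=\N_c$, and in Proposition~\ref{str}(2) we have $X\in\N_{c,d}$ if and only if $B$ has degree at most $d$.
\end{cor}

\begin{proof}
For each $\Gamma$ of order $c$, the number of $S\subset\Z^{*n}$ with quotient $\Gamma$ is of exact order $c^n$. If $B\in\B_c$ has degree exactly $d$, then $\delta^dB$ is a non-zero constant on some $\Pc(\Gamma)$. By Lemma~\ref{fin}(1), $\omega B$ then has growth of exact order $n^dc^n$. The assertions over a field follow from Proposition~\ref{str} by induction on $c$.

An object of $\N(\Z)$ has a finite filtration whose quotients are killed by a prime or are torsion-free. A torsion-free object has the same growth as its rationalization.
\end{proof}

Call $Y\in\F$ \emph{$c$-closed} if $\Hom(X,Y)=\Ext^1(X,Y)=0$ for all $X\in\N_{c-1}$.

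\begin{cor}\label{closed}
Over a field, a $c$-closed object $Y$ of $\Nb_c$ is a directed union of subfunctors $\omega B$ with $B\in\B_c$. Hence $\Ext^*(X,Y)=0$ for $X\in\N_{c-1}$. If moreover $Y\in\Nb_{c,d}$, then $\Ext^{>0}(Q^d_R,Y)=0$ for $R$ of index $c$.
\end{cor}

\begin{proof}
Let $Y'\subset Y$ be finitely generated. The morphism $Y'\to\omega B$ of Proposition~\ref{str} is injective, and the inclusion of $Y'$ extends to $\omega B\to Y$. The kernel of this extension embeds in $\omega B/Y'\in\N_{c-1}$, so it is zero. This proves the first assertion. The others follow from Lemma~\ref{fp}, Propositions~\ref{str} and~\ref{dec}, and \eqref{eval}.
\end{proof}

\section{Proof of Theorems \ref{thZ} and \ref{thk}}\label{s3}

\begin{lm}\label{crit}
Let $k$ be a field or $\Z$, let $\Sc$ be one of our categories, and let $2\leq\nu\leq\infty$. Suppose that for $X,Y\in\Sc$ and $2\leq i<\nu$, every class in $\Ext^i(X,Y)$ is killed by an epimorphism $X'\to X$ of $\Sc$. Then $\Ext^i(X,E)=0$ for $0<i<\nu$, $X\in\Sb$ and $E$ injective in $\Sb$. The map $\iota^i$ is bijective for $i<\nu$ and injective for $i=\nu$.
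\end{lm}

\begin{proof}
The hypothesis also holds for $i=1$, because $\Sc$ is closed under extensions. Let $X\in\Sc$ and $0<i<\nu$. By Lemma~\ref{fp}, a class in $\Ext^i(X,E)$ is killed by an epimorphism $X'\to X$ of $\Sc$, with kernel $X''$ say. So it comes from $\Ext^{i-1}(X'',E)$. It vanishes by injectivity if $i=1$, and by induction otherwise.

Any $X\in\Sb$ has a resolution by direct sums of objects of $\Sc$, and $\Hom(-,E)$ is exact on $\Sb$. So the vanishing extends to $\Sb$. The last assertion follows from the spectral sequence $\Ext^q(X,E^s)\Rightarrow\Ext^{s+q}(X,Y)$ of an injective resolution $E^\bullet$ of $Y$ in $\Sb$.
\end{proof}

\paragraph*{The complexes $C_M$}

Let $k$ be a field, and fix $G$, $c$, $d$ and $M\geq d$. For $R$ of index $c$, let $\M_R$ be the set of all $R'\supset R$ with $R'/R$ minimal normal in $G/R$. Consider the finite simplicial complex whose vertices are the normal subgroups of $G$ of index at most $c$, with two kinds of simplices $\sigma$:
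\begin{itemize}
\item any non-empty set $\sigma$ of subgroups of index less than $c$;
\item any set $\sigma=\{R\}\cup I$, with $R$ of index $c$ and $I\subset\M_R$.
\end{itemize}
Let $R_\sigma$ be the product of the members of $\sigma$. Put $Q_\sigma=Q^M_{R_\sigma}$ for the first kind and $Q_\sigma=Q_{R,I,M}$ for the second. If $\sigma\subset\sigma'$, then $Q_{\sigma'}$ is a quotient of $Q_\sigma$. Let $C_M$ be the simplicial cochain complex with these coefficients. Let $\widetilde C_M$ be the complex augmented by $P_G$ in degree $-1$, and let $Z_M$ be the image of $P_G$ in
\[
C^0_M=\bigoplus_{[G:R]=c}Q^d_R\oplus\bigoplus_{[G:R]<c}Q^M_R.
\]
We use these objects for $\Sc=\N_{c,d}$, and put $w=w(c)$. For $\Sc=\N_{c-1}$ we keep only the simplices of the first kind, and put $w=\infty$. In both cases $Z_M\in\Sc$.

\begin{pr}\label{eff}
Suppose that $w\geq2$. Let $X,Y\in\Sc$, $x:P_G\to X$ and $\xi\in\Ext^i(X,Y)$, with $0<i<w$. For large $M$, the map $x$ factors through $Z_M$, and $\xi$ pulls back to zero on $Z_M$.
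\end{pr}

\begin{proof}
Put $\mathbf D^i(Y)=\colim_M\Ext^i(\widetilde C_M,Y)$. We claim that $\mathbf D^i(Y)=0$ for all integers $i<w$ and all $Y\in\Sc$. This vanishing passes to extensions and to kernels of epimorphisms. By Proposition~\ref{str} and induction on the level, we may assume that $Y=\omega B$ with $B\in\B_j$. Here either $j<c$, or $\Sc=\N_{c,d}$, $j=c$ and $B$ has degree at most $d$.

Let $\widetilde C^S_M$ be the quotient complex formed by $P_G$ and the $Q_\sigma$ with $R_\sigma\subset S$. Its terms are $S$-admissible, and the maps of Proposition~\ref{dec} give
\begin{equation}\label{decC}
\bigoplus_{[G:S]=j}\Ext^*_S(\widetilde C^S_M,B)\xrightarrow{\ \simeq\ }\Ext^*(\widetilde C_M,\omega B).
\end{equation}
This is an isomorphism because it is one term by term: for $Q_\sigma$ by Proposition~\ref{dec} applied to $R_\sigma$, and for $P_G$ by the Yoneda lemma.

If $j=c$, then $\widetilde C^S_M$ is $P_G\to Q^d_S$, which contributes zero by \eqref{eval}. Let $j<c$. The simplices of the second kind form a subcomplex of $\widetilde C_M^S$, namely
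\[
\bigoplus_{R\subset S,\ [G:R]=c}T_M(R,\{R'\in\M_R:R'\subset S\}).
\]
The sets in braces are non-empty, since $S\neq R$. By Proposition~\ref{cube}, this subcomplex contributes zero to the colimit in degrees less than $w$. By \eqref{eval}, for $M\geq\deg B$ the quotient complex contributes the reduced homology of a simplex with constant coefficients $B(G,S)$. The vertices of this simplex are the subgroups of index less than $c$ contained in $S$. It is non-empty, so the claim is proved.

Since $\mathbf D^1(X)=0$, for large $M$ the map $x$ factors as $P_G\to C_M\to X$ in the derived category. Since $\mathbf D^i(Y)=0$ and $\Ext^i(P_G,Y)=0$, the pullback of $\xi$ to $C_M$ vanishes after increasing $M$. Finally, $P_G\to C_M$ factors through $Z_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thk}(1) and (2)]
If $w\geq2$, apply Proposition~\ref{eff} to each member of a finite set of generators of $X$. This gives the hypothesis of Lemma~\ref{crit} with $\nu=w$. If $w=1$, then $\nu=2$ and that hypothesis is empty. The hypothesis for $\N$ follows from the one for the categories $\N_c$.
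\end{proof}

\paragraph*{Sharpness}

For $E\in\Nb$, let $E_j$ be its largest subfunctor in $\Nb_j$. Suppose that $E$ is injective in $\Sb$ and $\N_{j-1}\subset\Sc$. Then $E_{j-1}$ is injective in $\Nb_{j-1}$. For $X\in\N_{j-1}$ we have $\Hom(X,E_{j-1})=\Hom(X,E)$ and $\Ext^1(X,E)=0$, and the comparison for $\N_{j-1}$ gives $\Ext^{>0}(X,E_{j-1})=0$. Therefore
\begin{equation}\label{quot}
E/E_{j-1}\text{ is $j$-closed.}
\end{equation}

\begin{pr}\label{obs}
Let $k$ be a field with $w=w(c)$ finite, and let $i$ be a positive multiple of $w$. There are a subgroup $R\subset G$ of index $c$ and an injective object $E$ of $\Nb_{c-1}$ such that $\Ext^i(Q^d_R,E)\neq0$.
\end{pr}

\begin{proof}
Let $\Sigma$ be a simple group realizing $w$. Put $m=c/|\Sigma|$ and $\Gamma=\Sigma\times\Z/m$. Take $G$, $R$, $S$ and $D$ from Proposition~\ref{class}, with $N=\Sigma$. Put $B=\Ind D\in\B_m$, and let $E$ be the injective envelope of $\omega B$ in $\Nb_{c-1}$.

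Let $\M$ be the set of preimages in $G$ of the subgroups of prime order of $\Z/m$. Put
\[
T_M=T_M(R,\M),\qquad\mathbf T^*(Y)=\colim_M\Ext^*(T_M,Y).
\]
The functors $\mathbf T^*$ commute with filtered colimits, by Lemma~\ref{fp}. Let $B'\in\B_j$ with $j<c$. As in \eqref{decC}, $\mathbf T^*(\omega B')$ is a sum over the subgroups $S'\supset R$ of index $j$. By Proposition~\ref{cube}, the summand vanishes if $S'$ contains a member of $\M$. The only non-trivial normal subgroup of $\Gamma$ which meets $\Z/m$ trivially is $\Sigma$. Hence, naturally in $B'$,
\[
\mathbf T^*(\omega B')=\begin{cases}\Ext^*_S(Q^d_R,B')&\text{if }j=m,\\0&\text{otherwise.}\end{cases}
\]

By \eqref{quot} and Corollary~\ref{closed}, each $E_j/E_{j-1}$ is a directed union of functors $\omega B'$ with $B'\in\B_j$. So $\mathbf T^*(E)=\mathbf T^*(E_m)$. Moreover $E_{m-1}=0$, because $\omega B$ is essential in $E$ and has no non-zero subfunctor in $\N_{m-1}$. Thus $E_m$ is a directed union of functors $\omega B'$ containing $\omega B$. As $\omega$ is exact and fully faithful, these inclusions come from monomorphisms $B\to B'$. They give monomorphisms $D\to B\to B'$ on $\Pc(G/S)$. By Proposition~\ref{class}, $\mathbf T^i(E)\neq0$.

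The terms of $T_M$ of positive degree lie in $\N_{c-1}$, so they have no higher extensions with $E$. Hence $\Ext^i(T_M^{\geq1},E)=0$, and $\Ext^i(Q^d_R,E)$ surjects onto $\mathbf T^i(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thk}(3)]
Take $R$ and $E$ from Proposition~\ref{obs}, and let $\widehat E$ be the injective envelope of $E$ in $\Nb_{c,d}$. Then $\widehat E_{c-1}=E$. Since $i\geq2$, \eqref{quot} and Corollary~\ref{closed} give $\Ext^{i-1}(Q^d_R,\widehat E/E)=0$. So $\Ext^i(Q^d_R,\widehat E)$ contains a non-zero class. It comes from a class in $\Ext^i(Q^d_R,Y)$, for some finitely generated $Y\subset\widehat E$. The latter is not in the image of $\iota^i$, because $\widehat E$ is injective in $\Nb_{c,d}$.
\end{proof}

\paragraph*{Integer coefficients}

\begin{proof}[Proof of Theorem~\ref{thZ}]
First let $\Sc$ be $\N_{c-1}$ with $c$ arbitrary, or $\N_{c,d}$ with all groups of order $c$ solvable. Then $w=\infty$ over every field. Define $Z_M=Z_M(\Z)$ as above. It is a torsion-free object of $\Sc(\Z)$.

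Let $k$ be a prime field. Then $Z_M\otimes k$ is a quotient of $P_G$ which lies in $\Sc(k)$ and surjects onto $Z_M(k)$. Apply Proposition~\ref{eff}, first to an arbitrary element of $Y\in\Sc(k)$ and then to the generator of $Z_M\otimes k$. It shows that $\colim_M\Ext^*_{\F(k)}(Z_M\otimes k,Y)$ is $Y(G)$, concentrated in degree $0$. Since $Z_M$ is flat over $\Z$, this says that
\[
\colim_M\Ext^*_{\F(\Z)}(Z_M,Y)\to\Ext^*_{\F(\Z)}(P_G,Y)
\]
is bijective for $Y$ in $\Sc(\Fp)$ or $\Sc(\Q)$.

Both sides are cohomological in $Y$, and commute with filtered colimits by Lemma~\ref{fp}. So the map is bijective for the torsion objects of $\Sc(\Z)$, and for $Y\otimes\Q$ and $Y\otimes\Q/\Z$ with $Y\in\Sc(\Z)$. Hence it is bijective on all of $\Sc(\Z)$. This is the conclusion of Proposition~\ref{eff} over $\Z$, and Lemma~\ref{crit} shows that all the $\iota^i$ are bijective. The case of $\N$ follows as before. We also learn that every object of $\N_{c-1}(\Z)$ is a quotient of a torsion-free one, and that \eqref{quot} holds over $\Z$.

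Conversely, suppose that some group of order $c$ is not solvable. Let $p$ divide the order of one of its non-abelian composition factors. Then $w(c)$ is finite over $\Fp$. Proposition~\ref{obs} gives $i\geq3$, a functor $Q=Q^d_R(\Z)$ with $R$ of index $c$, and an injective object $E$ of $\Nb_{c-1}(\Fp)$ such that
\[
\Ext^i_{\F(\Z)}(Q,E)=\Ext^i_{\F(\Fp)}(Q/p,E)\neq0.
\]
Let $\widehat E$ be the injective envelope of $E$ in $\Nb_{c,d}(\Z)$, and put $E'=\widehat E_{c-1}$. If $X\subset\widehat E$ is noetherian, then $p^nX$ has no $p$-torsion for large $n$. It then meets $E$ trivially, so it vanishes. Thus $\widehat E$ is $p$-primary torsion.

The $p$-torsion subfunctor $E'[p]$ is an essential extension of $E$ in $\Nb_{c-1}(\Fp)$, so it equals $E$. Also $E'$ is $p$-divisible, being injective in a category generated by torsion-free objects. The exact sequence $0\to E\to E'\xrightarrow{p}E'\to0$ shows that $\Ext^q(Q,E')\neq0$ for some $q\in\{i-1,i\}$. In particular $q\geq2$.

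By \eqref{quot}, $Y=\widehat E/E'$ is $c$-closed. As $Y/Y[p]$ embeds in $Y$, the functor $Y[p]$ is $c$-closed over $\Z$, hence over $\Fp$. Corollary~\ref{closed} and derived base change give, in $\F(\Z)$,
\[
\Ext^{>0}(Q,Y[p])=0,\qquad\Ext^*(X,Y[p])=0\quad\text{for }X\in\N_{c-1}(\Z).
\]
So $Y/Y[p]$ is again $c$-closed. Iterating and passing to the colimit, we get $\Ext^{>0}(Q,Y)=0$. Therefore $\Ext^q(Q,\widehat E)\simeq\Ext^q(Q,E')\neq0$. Since $\widehat E$ is injective in $\Nb_{c,d}(\Z)$, the map $\iota^q$ is not surjective.
\end{proof}

\begin{rem}\label{dpv}
\begin{enumerate}
\item The splitting $X(H*\Z^{*n})=\bigoplus_i\delta^iX(H)^{\oplus\binom ni}$ shows that growth $O(n^d)$ forces $\delta^{d+1}X=0$. Conversely, the generators $Q^d_G$ of the functors of degree at most $d$ have growth $O(n^d)$. So $\Nb_{1,d}(\Z)$ is the category of right modules over $\Z[\gr]/K^{d+1}$. For this category, Theorem~\ref{thZ} says that $\Z[\gr]\to\Z[\gr]/K^{d+1}$ is a homological epimorphism. That condition is left-right symmetric \cite[Theorem~4.4]{GL}, and for left modules it is Th\'eor\`eme~1 of \cite{DPV}.
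\item Over $\Z$, the proof does not determine the first degree in which the comparison fails.
\end{enumerate}
\end{rem}

\section{Applications}\label{s4}

Let $\phi$ be any positive function on the natural numbers, and let $\N_\phi$ consist of the objects of $\N$ of growth $O(\phi)$.

\begin{cor}
Over $\Z$ or a field, the inclusion $\Nb_\phi\subset\F$ preserves all extension groups whenever $\phi(n)=o(60^n)$. Over a field of characteristic zero, it does so for every $\phi$. For $\phi(n)=60^n$ it does not do so over $\Z$; over a field of characteristic $2$, $3$ or $5$, it already fails for $\Ext^2$.
\end{cor}

\begin{proof}
The pairs $(c,d)$ with $n^dc^n=O(\phi)$ form an initial segment for the lexicographic order. By Corollary~\ref{growth}, $\N_\phi$ is one of $0$, $\N_{c,d}$, $\N_c$, $\N$. Groups of order less than $60$ are solvable. Finally, the alternating group $A_5$ has $H_2(A_5;\Z)=\Z/2$ and $H_3(A_5;\Z)=\Z/30$, so $\nu(60)=2$ in characteristics $2$, $3$ and $5$.
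\end{proof}

We end with the covariant form of Theorem~\ref{thk}.

\begin{cor}
Let $k$ be a field. Let $\mathcal A_{c,d}$ be the category of artinian covariant functors $F$ from $\gr$ to $k$-vector spaces such that $\dim F(\Z^{*n})=O(n^dc^n)$. The map from Yoneda $\Ext^i$ in $\mathcal A_{c,d}$ to $\Ext^i$ in the category of all covariant functors is bijective for $i<\nu(c)$. If $\nu(c)$ is finite, the map in degree $\nu(c)$ is always injective and not always surjective.
\end{cor}

\begin{proof}
By Lemma~\ref{cover}, duality is an anti-equivalence between $\mathcal A_{c,d}$ and $\N_{c,d}$. It preserves extension groups in the full functor categories, since $\Ext^*(F,F')$ and $\Ext^*(F'^*,F^*)$ are both dual to $\Tor_*(F'^*,F)$. Extension groups between noetherian objects of the locally noetherian category $\Nb_{c,d}$ are the Yoneda groups of $\N_{c,d}$. Now apply Theorem~\ref{thk}.
\end{proof}

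\end{document}
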